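# Tight space bounds for the top eigenvector in random-order streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rows of a worst-case matrix with $d$ columns and spectral ratio at least $R$ arrive in random order. For matrices with $h$ heavy rows, Kacham and Woodruff approximate the top right singular vector to error $O(1/\sqrt R)$ in $\tilde O(hd)$ bits. We obtain error $O(1/R^2)$ in $\tilde O(d+h^2)$ bits. More generally, we obtain error $O(r/R^2)$ in $\tilde O(d+h^2e^{-r^2})$ bits, and we prove that this trade-off is optimal up to constants in $r$ and logarithmic factors in the space. With no assumption on heavy rows, the threshold for near-linear space is therefore $R=\Theta(\sqrt{\log d})$. Above the threshold the optimal error is $\Theta(\sqrt{\log d}/R^2)$. In adversarial order we show that near-linear space requires $R=\Omega(\log d/\log\log d)$, which separates the two models.

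## 1. Introduction

The rows $a_1,\dots,a_n$ of a nonzero matrix $A\in\mathbb Z^{n\times d}$, with $O(\log nd)$-bit entries, are read in one pass. Let $\lambda_1\ge\lambda_2$ be the two largest eigenvalues of $A^\top A$, and let $v_1$ be a unit top eigenvector. The algorithm outputs a nonzero vector, with normalization $\hat v$. Its *correlation* is $\langle\hat v,v_1\rangle^2$ and its *error* is $1-\langle\hat v,v_1\rangle^2$.

*Space* is the number of bits kept between rows, taken to be at least one. Running time is unrestricted. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The notation $\tilde O$ hides factors polylogarithmic in $nd$. The letters $c,C$ denote positive absolute constants that may change between occurrences.

Put $\ell=\lceil\log_2d\rceil$. A row is *heavy* if $|a_i|^2\ge\|A\|_F^2/(2d\ell)$, so every matrix has at most $2d\ell$ heavy rows. Let $\mathcal C(R,h)$ be the class of matrices with $\lambda_1\ge R\lambda_2$ and at most $h$ heavy rows. The threshold in [KW] has a larger power of $\log d$, so its count of heavy rows is at least ours.

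### Previous results

Price and Xun [PX] obtain error $O(\log d/R+d^{-9})$ in $\tilde O(d)$ space, in any order, when $R\ge C\log n\log d$. They show that error $c/R^2$ requires $\Omega(d^2/R^3)$ bits in adversarial order.

The main theorem of Kacham and Woodruff [KW] gives error $O(1/\sqrt R)$ in $\tilde O(hd)$ space, in random order, with probability $4/5$, for $C\le R\le O(\log^2d)$. They also prove the following.

- The gap needed by [PX] can be reduced to $C\log^2d$ in adversarial order and to $C\log d$ in random order.
- In random order, error $c/R^2$ with failure probability $2^{-4R-4}$ requires $\Omega(hd/R)$ bits, for $R\le h=O(d/R^2)$.
- Oja's algorithm with a fixed learning rate can fail at $R=\Theta(\log d/\log\log d)$.

I know of no later improvement for worst-case matrices. Recent work treats Oja's algorithm on independent samples [Dey, GKTY] and memory bounds for sparse PCA [GHPS]. The bounds above leave open whether $\tilde O(d)$ space suffices for error $0.1$ when $R$ is a large constant.

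### New results

**Theorem 1.** Let $r\ge1$, $Cr\le R\le d$ and $1\le h\le2d\ell$. There is a one-pass algorithm using
$$\tilde O\big(d+h^2e^{-r^2}\big)$$
bits that, for every $A\in\mathcal C(R,h)$ in uniformly random order, has error at most $Cr/R^2$ with probability at least $0.9$.

Taking $r=1$ improves both the space and the error in the main theorem of [KW]. Taking $r=\sqrt{\log d}$ removes the dependence on $h$.

**Theorem 2.** Let $2\le R\le d$ and $1\le h\le d$. Consider an $s$-bit one-pass algorithm, with free shared randomness, that succeeds with probability at least $2/3$ on every $A\in\mathcal C(R,h)$.

- **(a)** In random order, correlation at least $1/R$ requires $s\ge h^2e^{-CR^2}$.
- **(b)** In random order, for $1\le r\le R$, error at most $r/R^2$ requires $s\ge c\,(d+h^2e^{-Cr^2})$.
- **(c)** In adversarial order, correlation at least $1/R$ requires $s\ge h^2R^{-CR}$.

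The hard instances have at most $h$ rows, so Theorem 2 holds under any definition of heavy rows. Taking $h=2d\ell$ in Theorem 1 and $h=d$ in Theorem 2 gives the following.

**Corollary 3.** Let $d$ be large, allow streams of length $\mathrm{poly}(d)$, and make no assumption on heavy rows.

1. In random order, for $C\sqrt{\log d}\le R\le d$, the optimal error in $\tilde O(d)$ space is $\Theta(\sqrt{\log d}/R^2)$.
2. In random order, for $2\le R\le c\sqrt{\log d}$, even correlation $1/R$ requires $d^{1.9}$ bits. For constant $R$, any constant positive correlation requires $\Omega(d^2)$ bits.
3. In adversarial order, for $2\le R\le c\log d/\log\log d$, correlation $1/R$ requires $d^{1.9}$ bits.

For the last sentence of item 2, apply Theorem 2(a) with a larger constant gap. The constants in this paper are large and not optimized. The adversarial threshold remains between $\log d/\log\log d$ and $\log^2d$.

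### Methods and credit

The algorithm runs the power method on disjoint blocks of rows, as in [MCJ, KW]. It also uses the principle of [PX] that large growth of an iterate forces alignment with $v_1$. Our blocks are too small to approximate $A^\top A$, and some of them may cancel the signal. We add a random multiple of the identity at each step, which lets the analysis skip those blocks.

The lower bound shows that information about a planted direction grows by at most a constant factor per block. Geometric growth of information also drives the query lower bound of [SER], and our use of Gaussian contraction is in the spirit of [HLPS]. The main new ingredient is Lemma 8.

## 2. A randomly shifted block power method

If $J$ is a uniform $m$-subset of a finite set $U$ and $\pi=m/|U|$, then for any vectors $y_i$,
$$\mathbb E\Big|\sum_{i\in J}y_i\Big|^2\le\pi^2\Big|\sum_{i\in U}y_i\Big|^2+\pi\sum_{i\in U}|y_i|^2.\tag{1}$$
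Indeed, the left side equals $\pi_2|\sum_Uy_i|^2+(\pi-\pi_2)\sum_U|y_i|^2$, where $\pi_2\le\pi^2$ is the probability of including a given pair.

**Lemma 4.** Let $F$ be a nonzero real polynomial in $t$ variables, of degree at most one in each. Let $[F]$ be the largest absolute value of its coefficients. Let $\omega_1,\dots,\omega_t$ be independent and uniform on $\{1/Q,2/Q,\dots,1\}$, with $Q\ge1000t$. Then $|F(\omega)|\ge e^{-1000t}[F]$ with probability at least $0.99$.

*Proof.* Let $F_j$ result from substituting $\omega_1,\dots,\omega_j$. Put $\rho_j=\min(1,[F_j]/[F_{j-1}])$, with $\rho_j=1$ if $F_{j-1}=0$. One coefficient of $F_j$ has the form $a\omega_j+b$ with $\max(|a|,|b|)=[F_{j-1}]$.

For $x\le1/2$, the event $|a\omega_j+b|<x[F_{j-1}]$ is empty if $|a|<|b|/2$. Otherwise it confines $\omega_j$ to an interval of length at most $4x$. Hence $\Pr[\rho_j<x]\le5x$ for all $x\ge1/Q$.

It follows that all $\rho_j\ge1/Q$ except with probability $0.005$. It also follows that $\mathbb E\min(\log(1/\rho_j),\log Q)\le5$. By Markov's inequality, these minima sum to at most $1000t$ except with probability $0.005$. ∎

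Fix a large absolute constant $K$. In this section, $c$, $C$ and $O(\cdot)$ do not depend on $K$.

The following procedure reads the rows $x_i$ of a matrix $X\in\mathbb R^{n\times D}$. Its parameters are integers $t,m\ge1$ and a number $\kappa\in[1/t,4]$. Put
$$\mu_0=K\sqrt{\kappa/t},\qquad k=30+\lceil D2^{-t}\rceil,$$
and let $\gamma$ be the power of two in $[\mu_0/\sqrt K,\,2\mu_0/\sqrt K)$. A subscript $J$ denotes restriction to the rows in $J$.

**Procedure Power$(t,\kappa,m)$.**

1. Draw a uniform sign matrix $Z_0\in\{\pm1\}^{D\times k}$. Draw $\omega_1,\dots,\omega_t$ as in Lemma 4, with $Q$ the least admissible power of two.
2. For $j=1,\dots,t$, let $J_j$ be the next $m$ rows and $\Sigma_j=X_{J_j}^\top X_{J_j}$. Accumulate $Z_j=(\Sigma_j+\gamma\omega_jI)Z_{j-1}$ row by row. Keep every $Z_j$.
3. Let $J'$ be the next $tm$ rows, and accumulate all the matrices $Z_j^\top X_{J'}^\top X_{J'}Z_j$. Maximize $|X_{J'}z|$ over unit vectors $z$ in the union of the column spans of the $Z_j$. Round a maximizer, within distance $1/(2\sqrt n)$, to a vector $z_*$ with $|z_*|\le1$ and $O(\log nD)$-bit entries.
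4. Let $J''$ be the next $tm$ rows. When $i\in J''$ arrives, emit the weight $w_i=\langle x_i,z_*\rangle$. All other weights are zero.

The procedure stores $O(tDk)$ numbers. We use it with $t\le\ell$ and dyadic inputs of $O(\log nd)$ bits. Exact arithmetic then needs $O(t\log nd)$ bits per number, so the space is $\tilde O(D+D^22^{-t})$.

**Lemma 5.** Write $x_i=\beta_ie+c_i$, where $|e|=1$ and $c_i\perp e$. Suppose that, for some $S>0$,
$$\sum_ic_ic_i^\top\preceq2I,\qquad|x_i|^2\le\kappa,\qquad|\beta|^2\le4S,\qquad\sum_i\min(\beta_i^2,1/t)\ge S/10.$$
Suppose also that $3tm\le n$ and that $\mu:=mS/n\in[\mu_0,2\mu_0)$. In random order, with probability at least $0.95$, we have $w\ne0$ and $|X^\top w|\ge2|w|$.

*Proof.* Put $p=m/n$, $\varrho=t\mu$ and $P_e=I-ee^\top$. The hypotheses give
$$p\le1/t\le\kappa,\qquad K\le\varrho\le S,\qquad t\mu^2\ge K^2\kappa,\qquad\frac{\mu+\kappa}t\le\frac{2\mu^2}K\le8\gamma^2.\tag{2}$$
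They also give $\|X\|^2\le4S+2\le5S$ and
$$|Xz|^2\le8S\langle z,e\rangle^2+4|P_ez|^2.\tag{3}$$

Given the earlier blocks, $J_j$ is a uniform $m$-subset of at least $n/2$ remaining rows. Let $z$ be determined by the earlier blocks and the procedure's coins. Conditionally on these, and using (1) for the last two lines,
$$\mathbb E\sum_{i\in J_j}\langle c_i,z\rangle^2\le4p|P_ez|^2,\tag{4}$$
$$\mathbb E|P_e\Sigma_jz|^2\le(8p^2+2p\kappa)|Xz|^2\le10p\kappa|Xz|^2,\tag{5}$$
$$\mathbb E|\Sigma_jz|^2\le(20p^2S+2p\kappa)|Xz|^2\le20p(\mu+\kappa)|Xz|^2.\tag{6}$$

For a uniform set $J$ of a given size $|J|\ge m$, the sum $\sum_J\min(\beta_i^2,1/t)$ has mean at least $|J|\mu/(10m)$. By (1), its variance is at most $1/t$ times its mean. Chebyshev's inequality gives
$$\Pr\Big[|\beta_J|^2<\frac{|J|\mu}{20m}\Big]\le\frac{40}K.\tag{7}$$

*Step 1: a subsequence of the blocks amplifies $e$.* For the analysis only, maintain a vector $y$, initially $e$, with the invariant
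$$\sigma:=\langle y,e\rangle>0,\qquad|P_ey|^2\le\varrho\sigma^2/\sqrt K.$$
Accept block $j$ if
$$|\beta_{J_j}|^2\ge\frac\mu{20},\qquad\sum_{i\in J_j}\langle c_i,y\rangle^2\le\frac{\mu\sigma^2}{80},\qquad|P_e\Sigma_jy|^2\le\frac\varrho{\sqrt K}\Big(\frac{\mu\sigma}{40}\Big)^2.$$
On acceptance replace $y$ by $\Sigma_jy$, and otherwise leave $y$ unchanged. By Cauchy–Schwarz, the first two conditions give
$$\langle\Sigma_jy,e\rangle\ge|\beta_{J_j}|^2\sigma/2\ge\mu\sigma/40.$$
The third condition then preserves the invariant.

The first condition fails with probability at most $40/K$. By (4) and Markov's inequality, the second fails with probability $O(K^{-1/2})$. By (3), $|Xy|^2\le12S\sigma^2$. Hence by (5) the third fails with probability $O(\kappa\sqrt K/(t\mu^2))=O(K^{-3/2})$. By Markov's inequality, at least $t/2$ blocks are accepted, except with probability $O(K^{-1/2})$.

*Step 2: the shifts retain this growth.* Let
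$$M=(\Sigma_t+\gamma\omega_tI)\cdots(\Sigma_1+\gamma\omega_1I),\qquad F(\omega)=e^\top Me.$$
Fix an order in which $a\ge t/2$ blocks are accepted. The coefficient in $F$ of the product of the $\omega_j$ over rejected blocks is $\gamma^{t-a}$ times the final value of $\sigma$. It is therefore at least
$$\gamma^{t-a}(\mu/40)^a\ge\gamma^t(\sqrt K/80)^{t/2}.$$
The shifts are independent of the order. By Lemma 4, with probability at least $0.99$,
$$F(\omega)^2\ge(c\sqrt K\gamma^2)^t.$$

*Step 3: some starting vector inherits the growth.* Let $g_1,\dots,g_k$ be the columns of $Z_0$. Consider the 31 vectors
$$z^{(0)}=\frac1k\sum_{l=1}^k\langle g_l,e\rangle g_l,\qquad z^{(l)}=g_l/\sqrt k\quad(1\le l\le30).$$
They lie in the column span of $Z_0$ and are independent of the order and the shifts. Each satisfies $\mathbb E|z^{(l)}|^2\le1+D/k\le2^{t+1}$.

Fix $M$, and put $f=M^\top e$ and $F=\langle f,e\rangle$. Recall that $\mathbb E\langle g_l,x\rangle^4\le3|x|^4$ for every $x$. There are two cases.

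- Suppose $|f|^2/k\le F^2/1200$. The variable $\langle f,z^{(0)}\rangle$ has mean $F$ and variance at most $3|f|^2/k$. So $|\langle f,z^{(0)}\rangle|\ge|F|/2$ with probability at least $0.99$.
- Otherwise, the Paley–Zygmund inequality gives $|\langle f,g_l\rangle|\ge|f|/2$ with probability at least $3/16$, independently for each $l$. So with probability at least $0.99$, some $1\le l\le30$ has $|\langle f,z^{(l)}\rangle|\ge|F|/70$.

Thus, except with total probability $0.02+O(K^{-1/2})$, some $l$ satisfies
$$|Mz^{(l)}|^2\ge(c\sqrt K\gamma^2)^t.\tag{8}$$

*Step 4: this growth forces alignment.* Call $z$ *aligned* if $\langle z,e\rangle^2>2\cdot10^7|z|^2/\varrho$. If $z$ is not aligned, then (3) gives $|Xz|^2\le C(S/\varrho)|z|^2$. Since $pS/\varrho=1/t$, inequalities (6) and (2) then give
$$\mathbb E|(\Sigma_j+\gamma\omega_jI)z|^2\le C\gamma^2|z|^2.$$
Let $z_0,\dots,z_t$ be the iterates started from one of the $z^{(l)}$. By induction,
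$$\mathbb E\big[|z_t|^2\,\mathbf 1\{\text{none of }z_0,\dots,z_{t-1}\text{ is aligned}\}\big]\le2^{t+1}(C\gamma^2)^t.$$
By Markov's inequality, the probability that some start satisfies (8) with no aligned iterate is at most $62(C/\sqrt K)^t=O(K^{-1/2})$. Outside the exceptional events so far, the column span of some $Z_j$ therefore contains an aligned vector.

*Step 5: selection.* By (7) and Markov's inequality, except with probability $0.01+80/K$,
$$\varrho/20\le|\beta_{J'}|^2\le400\varrho,\qquad|\beta_{J''}|^2\ge\varrho/20.$$
For any $J$ and any $|z|\le1$, the numbers $|X_Jz|$ and $|\beta_J|\,|\langle z,e\rangle|$ differ by at most $\sqrt2$. An aligned unit vector thus has $|X_{J'}z|\ge1000-\sqrt2$. Rounding loses at most $1$, because $\|X\|^2\le4n$. Therefore
$$|\langle z_*,e\rangle|\ge\frac{996}{20\sqrt\varrho},\qquad|w|=|X_{J''}z_*|\ge\frac{996}{20\sqrt{20}}-\sqrt2\ge2.$$
Finally, $|X^\top w|\ge\langle X^\top w,z_*\rangle=|w|^2\ge2|w|$. The total failure probability is $0.03+O(K^{-1/2})\le0.05$. ∎

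## 3. Proof of Theorem 1

Put $T=\min(\lceil2r^2\rceil,\ell)$. Then $\sqrt T\le2r$, and
$$h^22^{-T}\le h^2e^{-r^2}+h^2/d=\tilde O(d+h^2e^{-r^2}).$$

### 3.1 Reduction to finding a certificate early

We make one run for each power of four $\Lambda$ between $1/d$ and a polynomial upper bound on $4\lambda_1$. That run divides all rows by $\sqrt\Lambda$. There are $O(\log nd)$ runs.

Within a run, a *certificate* is a vector $z=A^\top w$ with $|z|^2\ge2|w|^2>0$. If weights are assigned as rows arrive, we can accumulate $A^\top w$ and $|w|^2$ and check this inequality exactly. Call a row *big* if $|a_i|^2\ge2$. A big row is itself a certificate.

Each run waits for its first certificate $z$, which is either a big row or the output of a search described below. It then gives the current row and every later row the weight $w_i=\langle a_i,z\rangle$, and earlier rows weight zero. If $w\neq 0$, its candidate is $A^\top w$, with score $|A^\top w|^2/|w|^2$ measured in the original scale. The algorithm outputs the candidate with the highest score.

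The *correct run* is the one with $\lambda_1/R\le\Lambda<4\lambda_1/R$. From now on we use its scale, in which
$$R/4<\lambda_1\le R,\qquad\lambda_2\le1,\qquad\|A\|_F^2\le2d.$$
Write $v=v_1$, $P=I-vv^\top$ and $A=\alpha v^\top+N$. Then
$$|\alpha|^2=\lambda_1,\qquad Nv=0,\qquad N^\top\alpha=0,\qquad\|N\|\le1.$$
The *signal* of a set $U$ of rows is $|\alpha_U|^2$.

**Lemma 6.** Let $1\le E\le R/16$. Suppose that the correct run finds a certificate, and that the rows strictly before that moment have signal at most $E$. Then the output has error at most $128E/R^2$.

*Proof.* A certificate $z=A^\top w$ satisfies $|Pz|^2=|N^\top w|^2\le|z|^2/2$. Rescale it so that $\langle z,v\rangle=1$, which does not change the score. Then $|Nz|\le|Pz|\le1$.

The final weight vector $w$ of the correct run thus satisfies $|w-\alpha|^2\le E+1\le2E$. In particular $w\ne0$, and its score is at least
$$\langle\alpha,w\rangle^2/|w|^2=\lambda_1-\operatorname{dist}(\alpha,\mathbb Rw)^2\ge\lambda_1-2E.$$

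Let $w'$ be the normalized weight vector of the winning run, and put $\phi=\operatorname{dist}(w',\mathbb R\alpha)^2$. Then $|PA^\top w'|^2\le\phi$, and
$$\lambda_1-2E\le|A^\top w'|^2\le\lambda_1(1-\phi)+\phi.$$
Hence $\phi\le2E/(\lambda_1-1)$. The error is at most $\phi/(\lambda_1-2E)\le128E/R^2$. ∎

### 3.2 Three searches

Call a row *light* if $|a_i|^2\le1/\ell$, and *medium* if $1/\ell<|a_i|^2<2$. In the correct run every medium row is heavy, so there are at most $h$ of them. For the analysis only, call a medium row *flat* if $\alpha_i^2\le1/T$, and *spiky* otherwise.

We use the following form of the Johnson–Lindenstrauss lemma [CW]. Let $\epsilon,\delta\in(0,1/2)$ and $D\ge C\epsilon^{-2}\log(1/\delta)$. Let $\Pi\in\{\pm D^{-1/2}\}^{D\times d}$ have unbiased, $C\log(1/\delta)$-wise independent entries. Then for fixed $x,y$,
$$\Pr\big[|\langle\Pi x,\Pi y\rangle-\langle x,y\rangle|>\epsilon|x||y|\big]\le\delta.\tag{9}$$
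Such a matrix can be stored in $O(\log(1/\delta)\log(dD))$ bits. We take $D$ to be a power of four.

Every run performs all three searches below, in parallel, for every power of two $m\le n$. We analyze each search as if it were never interrupted.

**Claim.** Suppose that the light rows, or the medium rows, have signal $S>24Kr$. Then with probability at least $0.94$, some search in the correct run finds a certificate within the first $24Krn/S$ rows.

**Search 1: light rows.** Replace all other rows by zero, and run Power$(\ell,1/\ell,m)$ in dimension $d$. The space is $\tilde O(d)$.

Suppose the light rows have signal $S$. Since $S/n\le1/\ell\le\mu_0=K/\ell$, some power of two $m\ge1$ has $mS/n\in[\mu_0,2\mu_0)$. For this $m$ we have $3\ell m\le6Kn/S\le n$. Lemma 5 applies with $e=v$ and gives a certificate.

**Search 2: flat rows.** Choose $\Pi$ with $D=O(h)$. Apply (9), with $\epsilon=1/4$ and $\delta=e^{-Ch}$, to all pairs in a $1/4$-net of the unit sphere of the span of $v$ and the medium rows. With probability at least $0.99$,
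$$\tfrac12|x|^2\le|\Pi x|^2\le2|x|^2\quad\text{throughout that span.}\tag{10}$$
Set $x_i=\Pi a_i$ for medium rows and $x_i=0$ otherwise. Run Power$(T,4,m)$, and accumulate $A^\top w$ in $\mathbb R^d$. The space is $\tilde O(d+h^22^{-T})$.

Suppose the medium rows have signal $S$, at least half of it on flat rows. Let $\alpha'$ and $N'$ be $\alpha$ and $N$ with the non-medium rows set to zero. Then
$$X=\alpha'(\Pi v)^\top+N'\Pi^\top,\qquad\|N'\Pi^\top\|^2\le2.$$
Take $e=\Pi v/|\Pi v|$. We get $\sum c_ic_i^\top\preceq2I$ and $|x_i|^2\le4$, and $\beta$ is within distance $\sqrt2$ of $|\Pi v|\alpha'$. Thus $|\beta|\le\sqrt{2S}+\sqrt2\le2\sqrt S$.

The map $\beta\mapsto(\sum\min(\beta_i^2,1/T))^{1/2}$ is 1-Lipschitz. Its value at our $\beta$ is therefore at least $\sqrt{S/4}-\sqrt2\ge\sqrt{S/10}$.

Since $S/n\le2/T\le\mu_0=2K/\sqrt T$, a suitable $m\ge1$ exists. It satisfies $3Tm\le12K\sqrt T\,n/S\le24Krn/S$. Lemma 5 gives $|\Pi A^\top w|\ge2|w|>0$. By (10), $A^\top w$ is a certificate.

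**Search 3: spiky rows.** Put $\epsilon=1/(1000T)$. By (9), a matrix $\Pi$ with $D=O(T^2\log d)$ preserves all inner products of medium rows, including squared norms, to additive error $\epsilon$ with probability at least $0.99$. The search has three steps.

1. Store $\Pi a_i$ for the medium rows among the first $m$ rows. Abort if there are more than $h$.
2. By exhaustive search, find an integer vector $w$ supported on these rows with $0<|w|^2\le102T$ and $|\Pi A^\top w|^2\ge24|w|^2$. Abort if there is none. Put $z=A^\top w$ and $\vartheta=\epsilon\|w\|_1$. The algorithm knows $\Pi z$.
3. For each medium row among the next $m$ rows, compute $b_i=\langle\Pi a_i,\Pi z\rangle$ and assign the weight $w_i'=\operatorname{sign}(b_i)(|b_i|-\vartheta)_+$. Test whether $A^\top w'$ is a certificate.

The space is $\tilde O(d+h)=\tilde O(d)$.

Suppose the medium rows have signal $S$, at least half of it on spiky rows. Since $S/n\le2$, some $m$ has $mS/n\in[K,2K)$, and then $2m\le4Kn/S$. In each of the two windows, the spiky signal has mean at least $K/2$. By (1), its variance is at most twice its mean. With probability $1-O(1/K)$, the windows therefore contain sets $U_1$ and $U_2$ of spiky rows, each with signal in $[100,102]$. Each set has at most $102T$ rows.

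Any integer vector $w$ on the medium rows with $|w|^2\le102T$ satisfies $\|w\|_1\le|w|^2\le\sqrt{102T}\,|w|$. Consequently
$$\big||\Pi A^\top w|^2-|A^\top w|^2\big|\le\epsilon\|w\|_1^2\le|w|^2.\tag{11}$$
Consider $w_i=\operatorname{sign}(\alpha_i)\lfloor\sqrt T|\alpha_i|\rfloor$ on $U_1$. This vector has $25T\le|w|^2\le102T$ and $\langle\alpha,w\rangle\ge|w|^2/\sqrt T\ge5|w|$. By (11) it passes the test in step 2.

Whichever $w$ is found, (11) gives $|z|^2\ge23|w|^2$, while $|Pz|\le|w|$. Each $b_i$ is within $\vartheta$ of $\langle a_i,z\rangle$. Hence, for the rows in step 3,
$$w_i'\langle a_i,z\rangle\ge(w_i')^2,\qquad|w_i'-\langle a_i,z\rangle|\le2\vartheta.$$
Restricting to $U_2$,
$$|w'|\ge10|\langle z,v\rangle|-|Nz|-2\vartheta\sqrt{102T}\ge9|z|-2|w|\ge2|z|.$$
Thus $|A^\top w'|\ge\langle A^\top w',z\rangle/|z|\ge|w'|^2/|z|\ge2|w'|$, and $A^\top w'$ is a certificate. This proves the Claim.

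### 3.3 Conclusion

Put $E=4800Kr$, and choose the constant in Theorem 1 so that $R\ge16E$. Let $S_0$ be the signal of the rows that are not big. No big row precedes the first certificate.

If $S_0\le48Kr$, then a big row exists, because $\lambda_1>S_0$. So a certificate is found, and the earlier rows have signal at most $S_0\le E$.

Otherwise the Claim applies with some $S\ge S_0/2$. With probability at least $0.94$, a certificate appears within the first $48Krn/S_0$ rows. The expected signal of the non-big rows in that prefix is at most $48Kr$. It exceeds $E$ with probability at most $0.01$.

Lemma 6 now gives error $O(r/R^2)$ with probability at least $0.9$. There are $O(\log^2nd)$ searches, each using $\tilde O(d+h^22^{-T})$ bits, including its stored randomness. ∎

## 4. An information bound

Notation from Sections 2 and 3 is no longer in force. We work in $\mathbb R^h$, and logarithms are natural. Let $\gamma$ denote standard Gaussian measure in the relevant dimension. We use three standard facts.

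**(F1) Entropy inequality.** For probability measures $\nu$ and $\pi$,
$$\mathbb E_\nu f\le\mathrm{KL}(\nu\|\pi)+\log\mathbb E_\pi e^f.$$
In particular, $|\mathbb E_\nu Y|^2\le2\,\mathrm{KL}(\nu\|\gamma)$. Also, if $\nu(\mathcal E)\ge p$ and $\pi(\mathcal E)\le e^{-x}$, then $\mathrm{KL}(\nu\|\pi)\ge px-\log2$.

**(F2) Gaussian log-Sobolev inequality and entropy contraction** [BGL, Ch. 5]. We have
$$\mathrm{KL}(\nu\|\gamma)\le\tfrac12\mathbb E_\nu|\nabla\log(d\nu/d\gamma)|^2.$$
If $Y\sim\nu$ and $g\sim\gamma$ are independent and $0\le\rho\le1$, then the law of $\rho Y+\sqrt{1-\rho^2}\,g$ has divergence at most $\rho^2\,\mathrm{KL}(\nu\|\gamma)$ from $\gamma$.

**(F3) Gaussian singular values** [V, Cor. 5.35]. For $m\le h$, all $m$ singular values of a standard Gaussian $m\times h$ matrix are within $\sqrt m+x$ of $\sqrt h$, except with probability $2e^{-x^2/2}$.

### 4.1 A spherical estimate

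For a symmetric $m\times m$ matrix $Q$, let $\pi_Q$ be the law on the unit sphere $S^{m-1}$ with density proportional to $\exp(u^\top Qu/2)$. For a subspace $V$ with orthogonal projector $P_V$, put
$$\psi_V(u)=-\log(1-|P_Vu|^2)\ge|P_Vu|^2.$$

**Lemma 7.** Let $q$ be even, with $2\le q\le m/4$, and let $\dim V\le q$. Then
$$\log\mathbb E_{\pi_Q}e^{m\psi_V/16}\le q+\|Q\|\,\mathbf 1\{\|Q\|>m/8\}.$$

*Proof.* We may enlarge $V$ to dimension $q$. Put $x=|P_Vu|^2$. Under the uniform law $\pi_0$, the variable $x$ is Beta$(q/2,(m-q)/2)$. Hence
$$\mathbb E_{\pi_0}(1-x)^{-m/4}=\prod_{i=1}^{q/2}\frac{m/2-i}{m/4-i}\le3^{q/2}.\tag{12}$$
Since $d\pi_Q/d\pi_0\le e^{\|Q\|}$, this settles the case $\|Q\|>m/8$.

Now let $\|Q\|\le m/8$, and put $Q'=Q+2\lambda P_V$ with $0\le\lambda\le m/8$. The spectrum of $Q'$ lies in an interval of length $m/2$. Work in an eigenbasis of $Q'$, with eigenvalues $\zeta_i$. The spherical Laplacian of $u_i^2/2$ is $1-mu_i^2$, so integration by parts gives
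$$\mathbb E_{\pi_{Q'}}\big[u_i^2\,(m-\zeta_i+u^\top Q'u)\big]=1.$$
Thus $\mathbb E_{\pi_{Q'}}u_i^2\le2/m$. Mixed second moments vanish by symmetry, so $\mathbb E_{\pi_{Q'}}uu^\top\preceq2I/m$. Therefore
$$\frac d{d\lambda}\log\mathbb E_{\pi_Q}e^{\lambda x}=\mathbb E_{\pi_{Q'}}x\le\frac{2q}m,$$
and so $\mathbb E_{\pi_Q}e^{mx/8}\le e^{q/4}$.

On $\{x\le1/2\}$ we have $\psi_V\le2x$, so this region contributes at most $e^{q/4}$. By (12), the region $\{x>1/2\}$ contributes at most $e^{m/8}2^{-3m/16}3^{q/2}\le3^{q/2}$. The sum is at most $e^q$. ∎

### 4.2 One block

Put $c_0=1/100$. The next lemma says that a short message about a matrix $X$ reveals little about a hidden combination $X^\top u$ of its rows, unless the message carries outside information about $u$.

**Lemma 8.** Let $m\le h$, $0\le\tau\le c_0\sqrt{m/h}$, $0<\epsilon\le1/8$ and $\epsilon^3m\ge1$. Take independently a uniform $u\in S^{m-1}$, a vector $y\sim N(0,(1+\tau)I_h)$, and a standard Gaussian $G\in\mathbb R^{m\times h}$. Set
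$$X=uy^\top+(I-uu^\top)G.$$
Let $W$ be any jointly distributed random variable with at most $\exp(\epsilon^4mh)$ values. Then
$$I(y;W\mid u)\le C\Big(\frac hm\,I(u;W\mid X)+\epsilon h\Big).$$

*Proof.* Put
$$J=I(u;W\mid X),\qquad\eta=J/m+\epsilon,\qquad k=\lfloor\epsilon^3m\rfloor,\qquad q=2\lfloor\epsilon m\rfloor.$$
Then $k\ge\epsilon^3m/2$, $\epsilon m\le q\le m/4$ and $k/q\le\epsilon^2$.

*Step 1: the posterior of $u$ is spread out.* Given $u$, the columns of $X$ are independent $N(0,I+\tau uu^\top)$ vectors. The law of $u$ given $X$ is therefore $\pi_Q$, where
$$Q=\frac\tau{1+\tau}(XX^\top-hI).$$
Write $X=(I+\tau uu^\top)^{1/2}G'$ with $G'$ standard Gaussian. Let $\delta$ be the largest deviation of a singular value of $G'$ from $\sqrt h$. Then
$$\|Q\|\le\tau(2\sqrt h\,\delta+\delta^2)+\tau^2h\le c_0(\sqrt m+\delta)^2.$$
This is at most $m/8$ when $\delta\le2\sqrt m$. Also $\|X\|^2\le2\|G'\|^2$. Integrating the tail in (F3) gives
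$$\mathbb E\big[\|Q\|\,\mathbf 1\{\|Q\|>m/8\}\big]\le C,\qquad\mathbb E(\|X\|^2-18h)_+\le C.\tag{13}$$

Let $V$ be any random subspace of dimension at most $q$ that is conditionally independent of $u$ given $(X,W)$. We have $J=\mathbb E\,\mathrm{KL}(\mathrm{Law}(u\mid X,W)\|\pi_Q)$. So (F1), Lemma 7 and (13) give
$$\mathbb E\psi_V(u)\le\frac{16}m(J+q+C)\le C\eta.\tag{14}$$

*Step 2: posterior samples are nearly orthonormal.* Given $(X,W)$, draw $u_1,\dots,u_k$ independently from the conditional law of $u$. Let $U$ be the matrix with these columns, and put $\Gamma=U^\top U$. We claim that
$$\mathbb E[-\log\det\Gamma]\le Ck\eta,\qquad\mathbb E\|\Gamma-I\|_*\le Ck\eta,\tag{15}$$
where $\|\cdot\|_*$ is the nuclear norm.

By Gram–Schmidt, $-\log\det\Gamma=\sum_i\psi_{V_i}(u_i)$, where $V_i=\operatorname{span}(u_1,\dots,u_{i-1})$. So (14) gives the first bound. In particular, $\Gamma$ is almost surely invertible.

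For the second bound, let $V$ be spanned by the top $q$ eigenvectors of $\mathbb E[uu^\top\mid X,W]$. The remaining eigenvalues are at most $1/q$ and sum to at most one. The matrix $\Gamma-I$ is the sum of the off-diagonal parts of $U^\top P_VU$ and of $U^\top(I-P_V)U$.

- The first part has nuclear norm at most $2\sum_i|P_Vu_i|^2$. By (14), its expectation is at most $Ck\eta$.
- Each entry of the second part has conditional second moment at most the sum of the squared remaining eigenvalues, hence at most $1/q$. Since $\|\cdot\|_*\le\sqrt k\,\|\cdot\|_F$, its expected nuclear norm is at most $k\sqrt{k/q}\le k\epsilon$.

This proves (15).

*Step 3: comparing entropies.* For a random vector or matrix $Y$, write
$$\mathcal D(Y\mid Z)=\mathbb E\,\mathrm{KL}(\mathrm{Law}(Y\mid Z)\|\gamma).$$
Then $\mathcal D(Y\mid Z,Z')=\mathcal D(Y\mid Z)+I(Y;Z'\mid Z)$.

Given $u$, a rotation of the rows turns $X$ into $y^\top$ together with $m-1$ independent standard Gaussian rows. Hence
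$$D_0:=\mathcal D(y\mid u)=\mathcal D(X\mid u)=\mathcal D(X)+I(X;u)<\infty.$$
Conditional independence of the $u_i$ gives
$$I(X;U\mid W)\le k\,I(X;u\mid W)\le k\,I(X,W;u)=k\,(I(X;u)+J).$$
Since $\mathcal D(X)\ge0$, it follows that
$$\mathcal D(X\mid U,W)=\mathcal D(X)+I(X;W)+I(X;U\mid W)\le\epsilon^4mh+k(D_0+J).\tag{16}$$

Divergence from a product measure is superadditive over coordinates. Each $(X,W,u_i)$ has the law of $(X,W,u)$, and $X^\top u=y$. Therefore
$$\mathcal D(X^\top U\mid U,W)\ge\sum_i\mathcal D(X^\top u_i\mid u_i,W)=k\big(D_0+I(y;W\mid u)\big).\tag{17}$$

The matrix $O=U\Gamma^{-1/2}$ has orthonormal columns. By data processing, $\mathcal D(X^\top O\mid U,W)\le\mathcal D(X\mid U,W)$. The change of variables $X^\top U=(X^\top O)\Gamma^{1/2}$ gives
$$\mathcal D(X^\top U\mid U,W)=\mathcal D(X^\top O\mid U,W)-\frac h2\,\mathbb E\log\det\Gamma+\frac12\,\mathbb E\operatorname{tr}\big(O^\top XX^\top O(\Gamma-I)\big).$$
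The trace is at most $\|X\|^2\|\Gamma-I\|_*$, and $\|\Gamma-I\|_*\le2k$ always. By (13) and (15), the last two terms sum to at most $Ckh\eta$.

Combine this with (16) and (17). The terms $kD_0$ cancel, leaving
$$I(y;W\mid u)\le\epsilon^4mh/k+J+Ch\eta\le C\,(hJ/m+\epsilon h).\qquad∎$$

### 4.3 Many blocks

Take the following independent random objects: standard Gaussian vectors $v,g_1,\dots,g_B\in\mathbb R^h$, uniform $u_1,\dots,u_B\in S^{m-1}$, and standard Gaussian matrices $G_1,\dots,G_B\in\mathbb R^{m\times h}$. Fix positive numbers $a_j\le a\le1$ and $b$ with
$$\tfrac12\le b^2\le1,\qquad0\le a_j^2+b^2-1\le c_0\sqrt{m/h}.$$
Define
$$y_j=a_jv+bg_j,\qquad X_j=u_jy_j^\top+(I-u_ju_j^\top)G_j.\tag{18}$$
Let $M_j$ be an $s$-bit function of $X_j$ and $M_1,\dots,M_{j-1}$, and put $Z_j=(M_1,\dots,M_j)$. Write $\mathbf g=(g_j)_j$ and $\mathbf u=(u_j)_j$.

**Proposition 9.** Let $m$ and $\epsilon$ be as in Lemma 8, and suppose $Bs\le\epsilon^4mh$. For an absolute constant $C_1\ge2$,
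$$I(v,\mathbf g;Z_B\mid\mathbf u)\le\epsilon h\,\big(C_1(1+a^4h/m)\big)^B.$$

*Proof.* Put $\Delta_j=I(y_j;M_j\mid u_j,Z_{j-1})$. Since $G_j$ is independent of $(v,\mathbf g,\mathbf u,Z_{j-1})$,
$$\Delta_j=H(M_j\mid u_j,Z_{j-1})-H(M_j\mid v,\mathbf g,\mathbf u,Z_{j-1}).$$
Conditioning reduces entropy, so
$$I(v,\mathbf g;M_j\mid\mathbf u,Z_{j-1})\le\Delta_j,\qquad I(g_j;M_j\mid v,u_j,Z_{j-1})\le\Delta_j.\tag{19}$$
By the first inequality and the chain rule, it suffices to bound $\sum_j\Delta_j$.

Let $\mathcal F_j=\mathbb E|\nabla_v\log\Pr(Z_j\mid v)|^2$, with $\mathcal F_0=0$. Each transcript probability is a product of Gaussian convolutions of $[0,1]$-valued functions. As a function of $v$, it is thus either identically zero or smooth and positive. Differentiating the Gaussian density gives
$$\nabla_v\log\Pr(M_j\mid v,Z_{j-1})=\frac{a_j}b\,\mathbb E[g_j\mid v,Z_j].$$
This has mean zero given $(v,Z_{j-1})$, so the cross term in $\mathcal F_j$ vanishes. By (F1), the independence of $g_j$ from $(v,u_j,Z_{j-1})$, and (19),
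$$\mathcal F_j-\mathcal F_{j-1}=\frac{a_j^2}{b^2}\,\mathbb E\big|\mathbb E[g_j\mid v,Z_j]\big|^2\le4a^2I(g_j;v,Z_j)\le4a^2\Delta_j.$$
The log-Sobolev inequality, applied to the posterior of $v$, now gives
$$I(v;Z_j)\le\mathcal F_j/2\le2a^2\sum_{i\le j}\Delta_i.$$

Next, $M_j$ is a function of $(X_j,Z_{j-1})$, and $(u_j,G_j)$ is independent of $(y_j,Z_{j-1})$. Using the contraction in (F2) for the last step,
$$I(u_j;Z_j\mid X_j)=I(u_j;Z_{j-1}\mid X_j)\le I(u_j,X_j;Z_{j-1})\le I(y_j;Z_{j-1})\le a^2I(v;Z_{j-1}).$$
Apply Lemma 8 with $W=Z_j$ and $\tau=a_j^2+b^2-1$:
$$\Delta_j\le I(y_j;Z_j\mid u_j)\le C\epsilon h+C\,\frac{a^4h}m\sum_{i<j}\Delta_i.$$
By induction, $\sum_{j\le B}\Delta_j\le CB\epsilon h\,(1+Ca^4h/m)^B$. This implies the claim. ∎

## 5. Proof of Theorem 2

### 5.1 The hard distributions

Fix a parameter $\theta\ge1200$. For the values of $B$ given below, put $m=\lfloor(h-1)/B\rfloor$ and $n=Bm$. Stack the blocks (18) into a matrix
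$$X=\xi v^\top+N,\qquad\xi=(a_1u_1,\dots,a_Bu_B).$$
Block $j$ of $N$ equals $(I-(1-b)u_ju_j^\top)\tilde G_j$, where $\tilde G_j=u_jg_j^\top+(I-u_ju_j^\top)G_j$. The stacked matrix $\tilde G$ is standard Gaussian and independent of $(v,\mathbf u)$. Also $\|N\|\le\|\tilde G\|$.

**Random order.** Take $B=\lceil8\theta^2/c_0^2\rceil$ and $b=1$. Draw $\xi\sim N(0,(\theta/n)I_n)$, and let $a_j$ and $u_j$ be the length and direction of its $j$th block. Then $X=\xi v^\top+\tilde G$ has i.i.d. rows given $v$, so its rows are exchangeable. Put
$$\Xi=(2C_1)^B=e^{O(\theta^2)}.$$

**Adversarial order.** Take $B=\lceil2\theta\rceil$ and $a_j^2=a^2=b^2=1/2$. Put
$$\Xi=(2C_1B)^B=\theta^{O(\theta)}.$$

In either case, suppose for contradiction that $s\le h^2\Xi^{-14}$. Since $s\ge1$,
$$h\ge\Xi^7\ge2^{7B},\qquad m\ge h/(2B)\ge h/\Xi.$$
Hence $\epsilon=\Xi^{-2}$ satisfies $\epsilon^3m\ge1$ and $Bs\le\epsilon^4mh$.

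In the random-order case, chi-squared concentration shows that with probability at least $0.99$,
$$\theta/(2B)\le a_j^2\le a^2:=2\theta/B\quad\text{for all }j.\tag{20}$$
The choice of $B$ gives $a^2\le c_0/\sqrt{2B}\le c_0\sqrt{m/h}$.

Let $M_j$ be the algorithm's state after block $j$. Fix its random bits and, in the random-order case, any values $a_j$ satisfying (20). In both cases $\theta/2\le|\xi|^2\le2\theta$, and Proposition 9 gives
$$I(v,\mathbf g;Z_B\mid\mathbf u)\le h/\Xi\le h2^{-B}.\tag{21}$$
The same bound holds for any initial sequence of blocks.

**From $X$ to a valid input.** For parts (a) and (c), take $\theta=1200R$ and put $\bar\xi=\xi$. For part (b) we will take $\theta\le R$ and insert the extra row $\sqrt{600R}\,v^\top$. In that case $\bar\xi$ is $\xi$ with the extra entry $\sqrt{600R}$, and $N$ gets an extra zero row. In all cases $600R\le|\bar\xi|^2\le2400R$.

The input $A$ is obtained by multiplying by $d^2$, rounding entrywise, and padding with zero columns. Apart from the padding,
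$$A/d^2=\bar\xi v^\top+\tilde N,\qquad\|\tilde N-N\|\le1/d.$$
By (F3), with probability at least $0.99$,
$$\sqrt h/2\le|v|\le2\sqrt h,\qquad\|\tilde N\|\le4\sqrt h.\tag{22}$$
On this event the singular values of $A/d^2$ satisfy $\sigma_1\ge8\sqrt{Rh}$ and $\sigma_2\le4\sqrt h$. The matrix $A$ has at most $h$ rows and entries $O(d^3)$, so $A\in\mathcal C(R,h)$. On rows with oversized entries, define the algorithm's update arbitrarily.

Let $P$ project onto the orthogonal complement of $v$ in $\mathbb R^h$, and let $w$ be the top left singular vector of $A$. Then
$$\sigma_1Pv_1=P\tilde N^\top w.\tag{23}$$

### 5.2 Parts (a) and (c)

By (23), $|Pv_1|\le1/(2\sqrt R)$. A successful output therefore satisfies
$$|\langle\hat v,v\rangle|\ge|v|/(2\sqrt R).$$
In the random-order case, exchangeability lets us apply the algorithm's guarantee to the rows in the order generated. By averaging, fix the random bits and admissible $a_j$ so that the displayed event has probability at least $1/2$.

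If $v$ were independent of $\hat v$, the standard spherical cap bound would give this event probability at most $2e^{-h/(8R)}$. By (F1),
$$I(v;Z_B)\ge h/(16R)-2\log2.$$
Since $v$ is independent of $\mathbf u$, the left side is at most the quantity in (21). This is a contradiction, because $B\ge2400R$ and $h\ge2^{7B}$. Hence $s>h^2\Xi^{-14}$, which proves (a) and (c).

### 5.3 Part (b)

Error at most $r/R^2$ implies correlation at least $1/2$. Consider a single row drawn uniformly from $\{\pm1\}^d$. By Hoeffding's inequality, any fixed output succeeds on at most a $2e^{-d/4}$ fraction of these inputs. Thus $s=\Omega(d)$.

It remains to show $s\ge h^2e^{-Cr^2}$. Put $\theta=C_2r$, where $C_2\ge1200$ is chosen below. If $\theta>R$, part (a) already gives the bound, so assume $\theta\le R$.

Use the random-order distribution, and insert the extra row at a uniformly random position. The stream is still exchangeable. Put $B'=\lfloor B/2\rfloor$. With probability at least $1/2$, the extra row comes after the first $B'$ blocks. With probability at least $2/3-1/2-0.03>0.1$, this happens, (20) and (22) hold, and the algorithm succeeds. We show that on this event the output approximately determines $P\sum_ja_jg_j$.

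Put $\sigma=|\bar\xi||v|$. Then $|\sigma_1-\sigma|\le4\sqrt h$ and $\sigma_1\ge|\bar\xi|\sqrt h/4$. From
$$\sigma_1w=\langle v,v_1\rangle\bar\xi+\tilde Nv_1,$$
the component of $w$ orthogonal to $\bar\xi$ has norm at most $16/|\bar\xi|$. With a suitable common sign for $(w,v_1)$, this gives $\big||\bar\xi|w-\bar\xi\big|\le32$. Equation (23) gives $|Pv_1|\le16/|\bar\xi|$, and also
$$\big||\bar\xi|\sigma Pv_1-P\tilde N^\top\bar\xi\big|\le|\bar\xi|\,|\sigma-\sigma_1|\,|Pv_1|+32\|\tilde N\|\le192\sqrt h.$$

Now $N^\top\bar\xi=\sum_ja_jg_j$, and rounding changes this vector by at most $|\bar\xi|/d\le C$. Success gives $|\pm\hat v-v_1|\le\sqrt{2r}/R$ for one choice of sign. Since $|\bar\xi|\sigma\le CR\sqrt h$, we conclude that
$$\min_\pm\Big|\pm|\bar\xi|^2|v|\,P\hat v-P\sum_{j=1}^Ba_jg_j\Big|\le C_3\sqrt{rh},\tag{24}$$
where $C_3$ does not depend on $C_2$.

By averaging, we can fix the following so that (24) still has probability at least $0.1$:

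- the algorithm's random bits;
- values $a_j$ satisfying (20);
- a position for the extra row after block $B'$;
- all $(u_j,g_j,G_j)$ with $j>B'$.

The output is now a function of $(v,Z_{B'})$. So (24) places
$$Y=P\sum_{j\le B'}a_jg_j$$
in one of two balls of radius $C_3\sqrt{rh}$, whose centers depend only on $(v,Z_{B'})$.

Suppose instead that $g_1,\dots,g_{B'}$ were independent of $(v,Z_{B'})$. Then $Y$ would be conditionally Gaussian on an $(h-1)$-dimensional space, with variance at least $\theta/6$ in each direction. Multiplying its maximum density by the volume of the two balls bounds their probability by
$$2\big(CC_3\sqrt{r/\theta}\big)^{h-1}\le e^{-h},$$
once $C_2$ is large enough. By (F1),
$$I(g_1,\dots,g_{B'};\,v,Z_{B'})\ge0.1h-\log2.$$
The $g_j$ are independent of $(v,\mathbf u)$, so the left side is at most $I(v,\mathbf g;Z_{B'}\mid\mathbf u)$. This contradicts (21). Hence $s>h^2\Xi^{-14}\ge h^2e^{-Cr^2}$. ∎

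## References

- **[BGL]** D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.
- **[CW]** K. Clarkson, D. Woodruff. Numerical linear algebra in the streaming model. STOC 2009.
- **[Dey]** A. Dey. The phase transition in online PCA depends on $n/d\log(d)$, not $n/d$. arXiv:2607.23914.
- **[GHPS]** S. Garg, J. Hastings, C. Pabbaraju, V. Sharan. A unified approach to memory-sample tradeoffs for detecting planted structures. arXiv:2603.00770.
- **[GKTY]** A. Gu, S. Kumar, K. Tian, C. Yang. Gap-free streaming PCA beyond rank-one updates: near-optimal rates and applications to differential privacy. arXiv:2609.26508.
- **[HLPS]** U. Hadar, J. Liu, Y. Polyanskiy, O. Shayevitz. Communication complexity of estimating correlations. STOC 2019.
- **[KW]** P. Kacham, D. Woodruff. Approximating the top eigenvector in random order streams. NeurIPS 2024; arXiv:2412.11963.
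- **[MCJ]** I. Mitliagkas, C. Caramanis, P. Jain. Memory limited, streaming PCA. NIPS 2013.
- **[PX]** E. Price, Z. Xun. Spectral guarantees for adversarial streaming PCA. FOCS 2024; arXiv:2408.10332.
- **[SER]** M. Simchowitz, A. El Alaoui, B. Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. STOC 2018.
- **[V]** R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027.
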